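\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,array,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{exnonumber}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sect}[2]{\par\vskip 3mm\noindent{\bf #1.\;#2.}}

\begin{document}

\title[Reductive group varieties and Fermat's little theorem]
{Varieties of reductive groups,\\ and Fermat's little theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Popov's rigidity and finiteness theorem for group structures on the variety of a connected reductive group. Scheerer's theorem, on which the original proof rests, is deduced along the way from one congruence for exterior powers.
\end{abstract}

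\maketitle

\sect{1}{Introduction}
Let $R$ be a connected reductive algebraic group in characteristic zero. V.\,L.\,Popov proved in \cite[Sects.\,5, 8]{P} that an algebraic group isomorphic to $R$ as a variety is reductive and has the same Lie algebra as $R$. He also proved that such groups form finitely many isomorphism classes, and a single class if $R$ is simple, or semisimple and simply connected. Our aim is a simpler proof of these results, which appear below as Theorems \ref{main} and \ref{simple}.

The proof in \cite{P} has three ingredients. The deepest, quoted there, is H.\,Scheerer's theorem \cite{Sc} that homotopy equivalent compact connected Lie groups are locally isomorphic. The second, also quoted, is the comparison by P.\,Baum and W.\,Browder \cite{BB} of the Steenrod operations on orthogonal and half-spin groups. The third is a finiteness theorem for reductive groups, obtained by means of Smith normal forms. We assume none of the three.

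Scheerer's theorem was revisited by H.\,Toda \cite{To}, by J.\,Hubbuck and R.\,Kane \cite{HK}, and by S.\,Boekholt \cite{Bk}, who showed that the homotopy groups already determine the Lie algebra. That last note is short, but it presupposes computations of unstable homotopy groups of the simple Lie groups. The proof in Sections 2--4 needs no homotopy group beyond $\pi_3$, no cohomology ring modulo $p$, and no Steenrod operation. Its topological input consists of the standard descriptions of $\pi_3$, rational cohomology and $K$-theory of a simply connected group, all uniform in the type. The simple factors are then counted by means of the congruence
\[
j^{\,a-1}\equiv j^{\,b-1}\pmod p\qquad (a,b\geqslant 2,\quad p-1\mid a-b)
\]
for $p=2,3$. About each of ${\sf G}_2$, ${\sf F}_4$, ${\sf E}_7$, ${\sf E}_8$ we need to know only the degrees and the Dynkin index.

In Section 5 the finiteness is reduced to the remark that a torus has finitely many elements of a given order. In Section 6 the order of one line bundle replaces the computations of \cite{BB}. The appendix records short proofs of two related statements of \cite{P}.

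The tools are not new. The lattice of Section 2 is Hodgkin's module of generators of $K$-theory \cite{Ho}; it is studied, with its Adams operations, in \cite{Bf}, \cite{F}, \cite{JRT}. Formula \eqref{ext} is classical (see, e.g., \cite{W}). Replacing cohomology operations by congruences in $K$-theory is an idea familiar from Adams and Atiyah \cite{AA}. For the line bundle of Section 6 compare \cite{HS}, and for groups with a given Lie algebra compare \cite{Ba}. The reductions in Sections 5 and 6 follow \cite{P}. What we add is the choice of additive invariants in Section 3, which makes the count of factors triangular. The author has not seen this argument elsewhere, but has not been able to compare it with the full texts of \cite{Sc}, \cite{To}, \cite{HK}, \cite{Bk}.

\vskip 3mm

{\it Conventions and notation.}

\begin{itemize}
\item The ground field $k$ is algebraically closed. It is $\C$ in Sections 2--4 and has characteristic zero in Sections 5, 6.
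\item Complex groups carry the classical topology. A reductive one is homotopy equivalent to its compact form. $K^*$ is complex topological $K$-theory.
\item A simple algebraic group is connected and may have a finite center.
\item ${\mathscr C}(G)$ is the center and ${\mathscr R}_u(G)$ the unipotent radical of $G$.
\item If $V=\bigoplus V_d$ is a graded vector space, then $v_d$ and $P_d$ are the projections to $V_d$ of an element $v$ and of a subgroup $P$ of $V$.
\end{itemize}

\sect{2}{A lattice determined by the homotopy type}
Let $G$ be a simply connected semisimple group with maximal torus $T$ and Weyl group $W$. In the symmetric algebra of ${\rm Hom}(T,\mathbb G_m)\otimes\Q$, let $J$ be the set of $W$-invariants without constant term. Put
\[
V:=J/J^2=\textstyle\bigoplus_{d\geqslant 2}V_d .
\]
Thus $\dim V_d$ is the multiplicity of $d$ among the {\it degrees} of $G$, that is, the degrees of the basic invariants of $W$.

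For a $W$-invariant formal power series $f$, let $[f]\in V$ be the sum of the classes of its homogeneous components of positive degree; almost all of these classes are zero. Then
\begin{equation}\label{leib}
[fg]=f(0)[g]+g(0)[f].
\end{equation}
For a representation $\rho$ of $G$ with weights $\mu_1,\ldots,\mu_N$, put
\[
[\rho]:=[e^{\mu_1}+\cdots+e^{\mu_N}],\quad\mbox{so that}\quad
[\rho]_d=[\mu_1^d+\cdots+\mu_N^d]/d!.
\]
Let $L$ be the subgroup of $V$ generated by all the $[\rho]$. By \eqref{leib}, it suffices to let $\rho$ run over a set of generators of the representation ring.

We use the following classical facts.

\begin{enumerate}[\rm(F1)]
\item (Borel \cite{Bo1}.) One has $H^*(BG,\Q)=\Q\oplus J$, with degrees doubled. Pull-back along $\Sigma G\to BG$ identifies $V_d$ with the part of degree $2d-1$ of $H^{>0}(G,\Q)/H^{>0}(G,\Q)^2$. In particular, $V_2=H^3(G,\Q)$.
\item (Hodgkin \cite[Thm.\,A]{Ho}.) The ring $K^*(G)$ is generated by the classes $\beta(\rho)\in K^{-1}(G)$ of the representations $\rho\colon G\to{\rm GL}_N(\C)$.
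\item (See \cite{BS}.) If $G$ is simple, then it is $2$-connected, and the subgroup ${\rm SL}_2$ of the highest root $\theta$ generates $\pi_3(G)\simeq\Z$.
\item (See \cite[Prop.\,2.6]{LS}.) If $G$ is simple, then the Dynkin indices $\frac12\sum_r\mu_r(\theta^\vee)^2$ of its representations are integers. Their greatest common divisor $\nu$ is given in the table below.
\end{enumerate}

The table lists every simple type exactly once (${\sf A}_1={\sf C}_1$) and also recalls the degrees.
\[
\begin{array}{l|l|c}
\mbox{type}&\mbox{degrees}&\nu\\ \hline
{\sf A}_n,\ n\geqslant 2&2,3,\ldots,n+1&1\\
{\sf C}_n,\ n\geqslant 1&2,4,\ldots,2n&1\\
{\sf B}_n,\ n\geqslant 3&2,4,\ldots,2n&2\\
{\sf D}_{n+1},\ n\geqslant 3&2,4,\ldots,2n\ \mbox{and}\ n+1&2\\
{\sf G}_2&2,6&2\\
{\sf F}_4&2,6,8,12&6\\
{\sf E}_6&2,5,6,8,9,12&6\\
{\sf E}_7&2,6,8,10,12,14,18&12\\
{\sf E}_8&2,8,12,14,18,20,24,30&60
\end{array}
\]

\begin{lemma}\label{inv}
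Consider the graded space $V$ with its subgroups $L$ and $H^3(G,\Z)$.
\begin{enumerate}[\rm(a)]
\item This triple depends only on the homotopy type of $G$, and $L$ spans $V$.
\item The triple of a product is the direct sum of the triples of the factors.
\item If $G$ is simple, then $L_2$ is the subgroup of index $\nu$ in $H^3(G,\Z)\simeq\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bundle on $BG$ associated with $\rho$ has Chern character $\sum e^{\mu_r}$. Its pull-back to $\Sigma G$ has reduced class $\beta(\rho)$. So, by (F1), the composition
\[
K^{-1}(G)\xrightarrow{\ \rm ch\ }H^{\rm odd}(G,\Q)\longrightarrow
H^{>0}(G,\Q)/H^{>0}(G,\Q)^2=V
\]
sends $\beta(\rho)$ to $[\rho]$. It kills products of several such classes, because ${\rm ch}$ is multiplicative. By (F2), its image is $L$. This describes the triple without reference to the group law. Since ${\rm ch}$ is a rational isomorphism, $L$ spans $V$.

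(b) The ring of invariants and the representation ring of a product are the tensor products of those of the factors. For $H^3$, use the K\"unneth formula.

(c) By (F3), restriction to ${\rm SL}_2$ is an isomorphism on $H^3(-,\Z)$. It takes $[\rho]_2$ to $\frac12\sum_r\mu_r(\theta^\vee)^2\,[\sigma]_2$, where $\sigma$ is the standard representation of ${\rm SL}_2$. The class $[\sigma]_2$ generates $H^3({\rm SL}_2,\Z)$, so (F4) applies.
\end{proof}

\sect{3}{Congruences between homogeneous components}
Let $p$ be a prime and $P$ a subgroup of $V$. Denote by $U_d^p(P)$ the space of homomorphisms $P\to\Z/p\Z$ that factor through the projection $P\to P_d$, and put
\[
c_p(P;a,b):=\dim\big(U_a^p(P)\cap U_b^p(P)\big).
\]
This is the number of independent congruences modulo $p$ between the components of degrees $a$ and $b$ of the elements of $P$. The definition shows that this number
\begin{enumerate}[\rm(i)]
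\item vanishes if $P_a=0$ or $P_b=0$;
\item is additive for direct sums of pairs $(V,P)$;
\item depends only on the projection of $P$ to $V_a+V_b$;
\item for odd $p$, does not change if $P$ is replaced by $P[\frac12]:=\Z[\frac12]\cdot P$.
\end{enumerate}

For a representation $\rho$, let $L(\rho)$ be the subgroup of $L$ generated by the classes $[\Lambda^i\rho]$ of its exterior powers. The next lemma is the key to the proof.

\begin{lemma}\label{fermat}
If $[\rho]_a\neq0$, $[\rho]_b\neq 0$, and $p-1$ divides $a-b$, then
\[
c_p(L(\rho);a,b)=1.
\]
\end{lemma}

\begin{proof}
The characters of the $\Lambda^i\rho$ are the coefficients of $u^i$ in
\[
\prod_{r=1}^N(1+ue^{\mu_r})=
\exp\Big(\sum_{j\geqslant1}\frac{(-1)^{j-1}u^j}{j}\sum_{r=1}^Ne^{j\mu_r}\Big).
\]
By \eqref{leib}, $[\exp f]=\exp(f(0))\,[f]$, coefficientwise in $u$. Also $[\sum_re^{j\mu_r}]_d=j^d[\rho]_d$. Hence
\begin{equation}\label{ext}
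[\Lambda^i\rho]_d=\varphi_i(d)\,[\rho]_d,\quad\mbox{where}\quad
\varphi_i(d):=\sum_{j=1}^i(-1)^{j-1}\binom{N}{i-j}j^{\,d-1}.
\end{equation}
Thus $L(\rho)_d=\Z[\rho]_d$. If $[\rho]_d\neq0$, it follows that $U^p_d(L(\rho))$ is the line spanned by the homomorphism $[\Lambda^i\rho]\mapsto\varphi_i(d)\bmod p$. By Fermat's little theorem, $\varphi_i(a)\equiv\varphi_i(b)\pmod p$ for all $i$. So the lines for $d=a$ and $d=b$ coincide.
\end{proof}

Write $c_p(a,b):=c_p(L;a,b)$. We need one variant of this number. Let $M$ be the space of homomorphisms $L\to\Z/2\Z$ that factor through the map $L\to H^3(G,\Z)$, $v\mapsto v_2$, and put
\[
c(d):=\dim\big(M\cap U^2_d(L)\big).
\]
By Lemma \ref{inv}, the numbers $c_p(a,b)$ and $c(d)$ are homotopy invariants of $G$, additive for products.

\begin{lemma}\label{values}
Let $G$ be simple.
\begin{enumerate}[\rm(a)]
\item For $d\geqslant3$, the number $c_2(3,d)$ is $1$ for ${\sf A}_n$ with $n+1\geqslant d$, and $0$ for all other types.
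\item The number $c(d)$ is $1$ if $G$ is of type ${\sf A}$ or ${\sf C}$ and $d$ is a degree of $G$. Otherwise it is $0$.
\item Let $m\geqslant3$. For ${\sf B}_n$ and ${\sf D}_{n+1}$, the number $c_3(4,2m)$ is $1$ if $n\geqslant m$ and $0$ if $n<m$. For the exceptional types it is $0$.
\item The number $c_2(5,9)$ is $1$ for ${\sf E}_6$, and $0$ for all types other than ${\sf A}$ and ${\sf E}_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu$ is even, then $M=0$ by Lemma \ref{inv}(c). Otherwise $G$ is of type ${\sf A}$ or ${\sf C}$ and $\nu=1$, so that $c(d)=c_2(2,d)$. All the remaining zeros follow from (i): in each case one of the two integers involved is not a degree of $G$. It remains to obtain the values $1$. For the representation rings of the classical groups, see \cite[\S23.2]{FH}.

(a), (b) In types ${\sf A}$ and ${\sf C}$, the exterior powers of the standard representation $\rho$ generate the representation ring, so $L=L(\rho)$. Since $L$ spans $V$, formula \eqref{ext} shows that $[\rho]_d\neq0$ for every degree $d$. Apply Lemma \ref{fermat} with $p=2$.

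(c) The representation ring of a spin group is generated by the exterior powers of the vector representation $\rho$, together with the spin representation $\Delta$ in type ${\sf B}_n$, or the half-spin representations $\Delta^\pm$ in type ${\sf D}_{n+1}$. In the latter case put $\Delta:=\Delta^+\oplus\Delta^-$. In both cases $\Delta\otimes\Delta$ is a sum of exterior powers of $\rho$, and $\dim\Delta$ is a power of $2$. By \eqref{leib}, $[\Delta]\in L(\rho)[\frac12]$. Hence $L[\frac12]=L(\rho)[\frac12]$ in type ${\sf B}_n$.

In type ${\sf D}_{n+1}$, let $\pm t_1,\ldots,\pm t_{n+1}$ be the weights of $\rho$. Up to sign,
\[
[\Delta^+]-[\Delta^-]=\big[\textstyle\prod_r(e^{t_r/2}-e^{-t_r/2})\big]
=[t_1\cdots t_{n+1}]=:\varepsilon .
\]
The usual basic invariants show that $[\rho]_2,[\rho]_4,\ldots,[\rho]_{2n}$ form a basis of $V$ in type ${\sf B}_n$, and do so together with $\varepsilon$ in type ${\sf D}_{n+1}$. The other components of $[\rho]$ vanish. So in type ${\sf D}_{n+1}$ we have
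\[
L[\tfrac12]=L(\rho)[\tfrac12]\oplus\Z[\tfrac12]\varepsilon,
\]
compatibly with a graded decomposition of $V$. The second summand lies in a single degree, so it contributes nothing to $c_3(4,2m)$. Therefore, in both types, $c_3(4,2m)=c_3(L(\rho);4,2m)$. For $m\leqslant n$ this is $1$ by Lemma \ref{fermat}.

(d) Let $\rho$ be a $27$-dimensional irreducible representation of ${\sf E}_6$. The fundamental representations are the $\Lambda^i\rho$ with $i=1,2,3,25,26$ and the adjoint one (see the tables in \cite{OV}). The class of the adjoint representation has no components of odd degree, because the roots come in opposite pairs. So $L$ and $L(\rho)$ have the same projection to $V_5\oplus V_9$. Since $L$ spans $V$, this forces $[\rho]_5\neq0$ and $[\rho]_9\neq0$. Apply (iii) and Lemma \ref{fermat}.
\end{proof}

\sect{4}{Counting the simple factors}
We can now prove Scheerer's theorem.

\begin{theorem}[{{\rm Scheerer \cite{Sc}}}]\label{sch}
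Homotopy equivalent simply connected semisimple complex groups $G$ and $G'$ are isomorphic.
\end{theorem}

\begin{proof}
For a simple type ${\sf X}$, let $\delta({\sf X})$ be the number of factors of type ${\sf X}$ in $G$ minus their number in $G'$. Every additive homotopy invariant $f$ gives a relation $\sum_{\sf X}\delta({\sf X})f({\sf X})=0$. We apply this to the invariants of Lemma \ref{values}, each step using the preceding ones.

\begin{enumerate}[\rm 1.]
\item The invariant $c_2(3,d)$ gives $\sum_{n\geqslant d-1}\delta({\sf A}_n)=0$ for all $d\geqslant3$. Hence all $\delta({\sf A}_n)$ vanish.

\item The invariant $c(2m)$ gives $\sum_{n\geqslant m}\delta({\sf C}_n)=0$ for all $m\geqslant1$. Hence all $\delta({\sf C}_n)$ vanish.

\item In the same way, the invariants $c_3(4,2m)$, $m\geqslant 3$, give
\begin{equation}\label{BD}
\delta({\sf B}_n)+\delta({\sf D}_{n+1})=0\quad\mbox{for all $n\geqslant3$}.
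\end{equation}

\item The invariant $c_2(5,9)$ gives $\delta({\sf E}_6)=0$.

\item The invariant $\dim V_2$ is additive, and the index of $L_2$ in $H^3(G,\Z)$ is multiplicative. By \eqref{BD}, the types ${\sf B}$ and ${\sf D}$ cancel in both. So the values $x,y,z,w$ of $\delta$ on ${\sf G}_2,{\sf F}_4,{\sf E}_7,{\sf E}_8$ satisfy
\[
x+y+z+w=0,\qquad 2^x\,6^y\,12^z\,60^w=1.
\]
Thus $3^y\,6^z\,30^w=1$, whence $w=z=y=0$, and then $x=0$.

\item The degrees of ${\sf D}_{n+1}$ are those of ${\sf B}_n$ together with $n+1$. In view of \eqref{BD}, the invariant $\dim V_d$ gives $\delta({\sf D}_d)=0$ for all $d\geqslant4$. By \eqref{BD} again, all $\delta({\sf B}_n)$ vanish.
\end{enumerate}
So $G$ and $G'$ have the same simple factors.
\end{proof}

\begin{exnonumber}
The groups ${\rm SL}_3\times{\rm Sp}_4$ and ${\rm SL}_4\times{\rm SL}_2$ have the same degrees, and all their factors have $\nu=1$. So the table alone does not separate them, but $c_2(3,4)$ is $0$ for the first and $1$ for the second. Likewise, ${\rm Spin}_7\times{\rm Spin}_7$ and ${\rm Spin}_8\times{\rm G}_2$ are separated by $c_3(4,6)$, which takes the values $2$ and $1$.
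\end{exnonumber}

\sect{5}{Group structures on the variety of a reductive group}
A connected reductive group $H$ can be written as
\begin{equation}\label{SZ}
H=(S\times Z)/F,
\end{equation}
where $S$ is the simply connected cover of its derived group, $Z$ is the torus ${\mathscr C}(H)^\circ$, and $F$ is a finite central subgroup. Since $Z$ is a subgroup of $H$, the intersection $F\cap Z$ is trivial.

\begin{theorem}[{{\rm Popov \cite[Sect.\,5]{P}}}]\label{main}
Let $R$ be a connected reductive group, and let $G$ be an algebraic group isomorphic to $R$ as a variety.
\begin{enumerate}[\rm(a)]
\item The group $G$ is connected and reductive, and ${\rm Lie}(G)\simeq{\rm Lie}(R)$.
\item If $R$ is semisimple and simply connected, then $G$ and $R$ are isomorphic algebraic groups.
\item For a given $R$, such groups $G$ form finitely many isomorphism classes.
\end{enumerate}
\end{theorem}

\begin{proof}
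The two groups and the isomorphism of varieties are defined over a countable algebraically closed subfield of $k$, which embeds in $\C$. Extension of algebraically closed fields affects neither connectedness, nor reductivity, nor the root datum. So in (a) and (b) we may assume that $k=\C$.

(a) The variety $G$ is connected and affine. The reductive group $G':=G/{\mathscr R}_u(G)$ is homotopy equivalent to $G$, hence to $R$, because ${\mathscr R}_u(G)$ is contractible.

For a group \eqref{SZ}, the rank of $\pi_1(H)$ is $\dim Z$, and the universal cover $S\times{\rm Lie}(Z)$ is homotopy equivalent to $S$. By Theorem \ref{sch}, the homotopy type of $H$ therefore determines both $Z$ and $S$. Hence ${\rm Lie}(G')\simeq{\rm Lie}(R)$. In particular, $\dim G'=\dim R=\dim G$, so $G=G'$.

(b) Write $G$ in the form \eqref{SZ}. By (a), $Z$ is trivial and $S\simeq R$. Moreover, $F\simeq\pi_1(G)\simeq\pi_1(R)$ is trivial.

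(c) By (a), the groups $S$ and $Z$ in the presentation \eqref{SZ} of $G$ are determined by $R$. Let $q$ be the order of ${\mathscr C}(S)$. As $F\cap Z$ is trivial, $F$ embeds in ${\mathscr C}(S)$, so its order divides $q$. Thus $F$ is one of the subgroups of the finite group
${\mathscr C}(S)\times\{z\in Z\mid z^q=1\}$.
\end{proof}

\sect{6}{The case of simple groups}
Here the fundamental group settles everything, except for one series of pairs.

\begin{theorem}[{{\rm Popov \cite[Sect.\,8]{P}}}]\label{simple}
If the group $R$ in Theorem {\rm\ref{main}} is simple, then $G$ and $R$ are isomorphic algebraic groups.
\end{theorem}

\begin{proof}
As before, let $k=\C$. By Theorem \ref{main}(a), $R=S/F$ and $G=S/F'$ for one simply connected simple group $S$. The subgroups $F,F'$ of ${\mathscr C}(S)$ have the same order, namely that of $\pi_1(R)$. If ${\mathscr C}(S)$ is cyclic, then $F=F'$.

Otherwise $S={\rm Spin}_{4m}$ with $m\geqslant2$, the center is $(\Z/2\Z)^2$, and we may assume that $|F|=|F'|=2$. One of the three central subgroups of order $2$ is the kernel of the vector representation $\rho$. The other two are interchanged by an automorphism of $S$, and for $m=2$ triality permutes all three transitively. So let $H:=S/\langle z\rangle$, where $z$ is central and $\rho(z)=-1$. It suffices to show that a homotopy equivalence $f\colon{\rm SO}_{4m}\to H$ can exist only if $m=2$.

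Let $\xi$ be the complex line bundle on $H$ associated with the double cover $S\to H$. The bundle $\xi^{\oplus4m}$ is the quotient of $S\times\C^{4m}$ by $(g,v)\sim(gz,-v)$. The map $(g,v)\mapsto\rho(g)v$ trivializes it.

Fix a unit vector $v_0\in\mathbb R^{4m}$. The Clifford product $v\mapsto vv_0$ maps the unit sphere to $S$ and commutes with change of sign. So it induces a map $h\colon\mathbb{RP}^{4m-1}\to{\rm SO}_{4m}$ that is bijective on $\pi_1$. Hence $\eta:=(fh)^*\xi$ is the complexified tautological line bundle, and $4m([\eta]-1)=0$ in $K^0(\mathbb{RP}^{4m-1})$. But $[\eta]-1$ has order $2^{2m-1}$ (see \cite[Thm.\,7.3]{Ad}). Therefore $2^{2m-1}$ divides $4m$, and $m=2$.
\end{proof}

\sect{7}{A question}
Popov asks in \cite[Sect.\,9]{P} what remains true in positive characteristic. The pair $(V,L)$ is defined by characters alone, and topology enters the proof of Theorem \ref{sch} only through Lemma \ref{inv}. Can algebraic $K$-theory take its place, so as to show that the variety of a reductive group determines its root system in every characteristic? We do not pursue this here.

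\sect{8}{Appendix: two statements in arbitrary characteristic}
The following results of \cite[Sects.\,2, 10]{P} were not used above. The arguments are standard.

\begin{theorem}
Let $k$ have any characteristic.
\begin{enumerate}[\rm(a)]
\item Connected reductive groups of a given rank form finitely many isomorphism classes.
\item Let $G$ be a connected reductive group with derived group $D$, and let $Z={\mathscr C}(G)^\circ$. Then $G$ contains a torus $Y\simeq Z$ such that the multiplication $D\times Y\to G$ is an isomorphism of varieties.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The classification by root data does not depend on $k$ (see \cite[9.6.2, 10.1.1]{Sp}), so let $k=\C$. A given rank allows finitely many pairs $(S,Z)$ in \eqref{SZ}. Each pair allows finitely many $F$, by the proof of Theorem \ref{main}(c).

(b) Take maximal tori $T_D\subseteq T$ of $D$ and $G$, and a subtorus $Y$ with $T=T_D\times Y$. Then $G=DT=DY$. The centralizers of $T_D$ in $D$ and in ${\rm Lie}(D)$ are $T_D$ and ${\rm Lie}(T_D)$ (see \cite[13.17, 13.18]{Bo2}). So $D\cap Y$ and ${\rm Lie}(D)\cap{\rm Lie}(Y)$ are trivial. The homomorphism $D\rtimes Y\to G$ is thus bijective with injective differential, hence an isomorphism. Finally, the tori $Y$ and $Z$ both have dimension $\dim G-\dim D$.
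\end{proof}

\end{document}
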